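\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ct}{\tilde C_{\omega_c}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Dimer asymptotics at the rough-smooth boundary]{A short proof of the uniform dimer asymptotics at the rough-smooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near the rough-smooth boundary of the two-periodic Aztec diamond, dimer correlations cross over from exponential to polynomial decay. Johansson and Mason derived this from uniform asymptotics for the inverse Kasteleyn matrix. We give a short proof of their theorem, starting from the same exact formula of Chhita and Johansson. It consists of one use of Laplace's method, one comparison of real integrals, and one explicit pair of contours. Two of the error terms improve. One of the four original formulas is incorrect as printed, and we prove its corrected form.
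\end{abstract}
\maketitle

\section{Introduction}

A dimer model is a random perfect matching of a weighted graph. For doubly periodic bipartite planar graphs, Kenyon, Okounkov and Sheffield \cite{KOS} sorted the ergodic Gibbs measures into three phases: \emph{frozen}, \emph{rough} and \emph{smooth}. Correlations decay polynomially in the rough phase and exponentially in the smooth phase. All three phases occur in the two-periodic Aztec diamond. Its inverse Kasteleyn matrix was computed in \cite{CY} and written as a sum of contour integrals in \cite{CJ}; related kernels were obtained in \cite{DK,BD}. The Airy statistics at its rough-smooth boundary are the subject of \cite{CJ,BCJ,CDF}.

Johansson and Mason \cite{JM} studied the rough side of this boundary, where the decay of correlations changes type. Their main theorem gives asymptotics for the inverse Kasteleyn matrix that are uniform in the distance to the boundary. We know of no proof other than theirs, which fills Sections 4--7 of \cite{JM}. The proof below shortens each of its three parts.

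\begin{enumerate}
\item For the smooth phase term, \cite{JM} establishes descent by factorising quartics, and then treats a saddle point and a branch point separately. After a change of variable, descent is the inequality $\Re\cosh\mu\le\cosh\Re\mu$, and one non-degenerate saddle point covers all directions.
\item For the integral over an arc, the long-distance formula of \cite{JM} is assembled in five cases from three propositions and two further lemmas. We use one estimate, valid in all directions: the amplitude is close to a Gaussian both in $L^1$ and in total variation.
\item For the remainder, \cite{JM} follows the steepest descent curves while two saddle points merge, modifies them locally and globally, and bounds their lengths by the Hayman--Wu theorem. We write down two curves near the unit circle, on which Taylor's formula gives the required bound everywhere.
\end{enumerate}

No result of \cite{JM} is used. We do keep its notation, its parametrisation of the arc, its use of integration by parts to bound the main term from below, and its final rescaling of the remainder. The smooth phase term is a massive lattice Green function. The leading asymptotics of such functions are classical, see \cite{MS,BdTR} and the references there; we include a derivation because the error term is needed. Letting two contours cross on the unit circle, so that a residue gives the bulk kernel, is the method of Okounkov \cite{O}, also used in \cite{CJ,JM}.

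All comparisons are with the October 2021 arXiv text of \cite{JM}. There the formula for $E_{k,\ell}$ with $k$ fixed has an incorrect constant and too small an error term. We prove the correct formula, with the sharp error, and explain the difference in Section \ref{sec:disc}.

\subsection{Definition of the model}
Fix $a\in(0,1)$ and let $n$ be a positive multiple of $4$. The white vertices $W$ are the integer points of $[0,2n]^2$ of the form (odd, even), and the black vertices $B$ are those of the form (even, odd). Vertices are adjacent if they differ by $\pm(1,1)$ or $\pm(-1,1)$. For $\eps\in\{0,1\}$, the sets $W_\eps$ and $B_\eps$ consist of the vertices with coordinate sum $2\eps+1$ modulo $4$. Each edge borders one face whose centre has odd coordinates. The edge has weight $a$ if the sum of these coordinates is $2$ modulo $4$, and weight $1$ otherwise. A perfect matching is chosen with probability proportional to the product of its weights, and its edges are called \emph{dimers}.

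\subsection{The Kasteleyn matrix and dimer statistics}
For an edge with ends $x\in W$ and $y\in B$, let $K_{a,1}(y,x)$ be its weight, multiplied by $i$ if the edge is parallel to $(-1,1)$. The other entries are zero. By \cite{K}, the indicators of two distinct edges $(x,y)$ and $(x',y')$ have covariance
\begin{equation}\label{cov}
-K_{a,1}(y,x)K_{a,1}(y',x')\,K_{a,1}^{-1}(x,y')K_{a,1}^{-1}(x',y).
\end{equation}

\subsection{Dimer locations and the main theorem}
Put $c=a/(1+a^2)$ and $\xi_c=-\frac12\sqrt{1-2c}$. We consider vertices near $(n(1+\xi),n(1+\xi))$, where $n(1+\xi)$ is an even integer and $-\frac12\sqrt{1+2c}<\xi<\xi_c$. Let $\sqrt{w^2+2c}$ be the branch that is analytic off $i[-\sqrt{2c},\sqrt{2c}]$ and asymptotic to $w$ at infinity. Write $\sqrt{w^{-2}+2c}$ for its value at $1/w$, and set
\[
G(w)=\frac{w-\sqrt{w^2+2c}}{\sqrt{2c}}.
\]
The critical point $\omega_c=ie^{-i\varphi}$, with $0<\varphi<\pi/2$, is the solution of
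\begin{equation}\label{saddle}
\frac{w}{\sqrt{w^2+2c}}+\frac{1}{w\sqrt{w^{-2}+2c}}=-\frac1\xi .
\end{equation}
The angle $\varphi$ is called $\varphi_c$ in \cite{JM}, where it is assumed small. We assume throughout that $\varphi\le\pi/4$.

The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $a$ unless we say otherwise. The same holds for the positive constants $C$ and $\kappa$, which may change from line to line.

Let $\Gamma_r$ be the positively oriented circle $|w|=r$. Let $\Gamma_{\omega_c}\subset\Gamma_1$ be the union of the two arcs $\pm ie^{-i\theta}$, $|\theta|<\varphi$. Define
\[
I_\Gamma(k,\ell)=\frac{i^{-k-\ell}}{2(1+a^2)\,2\pi i}\int_\Gamma\frac{G(w)^\ell G(1/w)^k}{\sqrt{w^2+2c}\sqrt{w^{-2}+2c}}\,\frac{dw}{w},
\]
and put $E_{k,\ell}=I_{\Gamma_1}(|k|,|\ell|)$ and $\Ct(k,\ell)=I_{\Gamma_{\omega_c}}(k,\ell)$. For $x\in W_{\eps_1}$ and $y\in B_{\eps_2}$, let $h=|\eps_1-\eps_2|$ and
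\[
k_1=\tfrac{x_2-y_2-1}{2}+h,\qquad \ell_1=\tfrac{y_1-x_1-1}{2},\qquad k_2=k_1+1-2h,\qquad \ell_2=\ell_1+1 .
\]
Both $k_1+\ell_1$ and $k_2+\ell_2$ are even. Set
\begin{equation}\label{KC}
\begin{aligned}
\K_{1,1}^{-1}(x,y)&=-i^{1+h}\big(a^{\eps_2}E_{k_1,\ell_1}+a^{1-\eps_2}E_{k_2,\ell_2}\big),\\
C_{\omega_c}(x,y)&=-i^{1+h}\big(a^{\eps_2}\Ct(k_1,\ell_1)+a^{1-\eps_2}\Ct(k_2,\ell_2)\big).
\end{aligned}
\end{equation}
Finally, let $H_{x_1,x_2}(w)=w^{n/2}G(w)^{(n-x_1)/2}G(1/w)^{-(n-x_2)/2}$. Our starting point is the following identity for finite $n$, see \cite[Theorem 2.3, Corollary 2.4, (3.11) and Lemma 3.2]{CJ}.

\begin{theorem}[Chhita and Johansson]\label{thm:CJ}
If $0<x_1,x_2,y_1,y_2<n$ and $\sqrt{2c}<r<1$, then $K_{a,1}^{-1}(x,y)=\K_{1,1}^{-1}(x,y)-\mathcal B+B^*$, where
\begin{equation}\label{B}
\mathcal B=\frac{i^{(x_2-x_1+y_1-y_2)/2}}{(2\pi i)^2}\int_{\Gamma_r}\frac{dw_1}{w_1}\int_{\Gamma_{1/r}}dw_2\,\frac{V(w_1,w_2)}{w_2-w_1}\,\frac{H_{x_1+1,x_2}(w_1)}{H_{y_1,y_2+1}(w_2)} .
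\end{equation}
The function $V$ depends only on $a,\eps_1,\eps_2$. It is analytic when both variables lie in the annulus $\mathcal A=\{\sqrt{2c}<|w|<1/\sqrt{2c}\}$, and
\begin{equation}\label{V}
V(w,w)=\frac{(-1)^{1+h}a^{\eps_2}G(1/w)^h+a^{1-\eps_2}G(w)G(1/w)^{1-h}}{2(1+a^2)\sqrt{w^2+2c}\sqrt{w^{-2}+2c}} .
\end{equation}
The term $B^*$ is a sum, with coefficients of modulus one, of three integrals over $\Gamma_r\times\Gamma_{1/r}$. Each integrand is a continuous function depending only on $a,\eps_1,\eps_2$, times the quotient of $H$'s in \eqref{B} with $y_1$ replaced by $2n-y_1$, or $x_2$ by $2n-x_2$, or both.
\end{theorem}

With $R_{\eps_1,\eps_2}=C_{\omega_c}-\mathcal B$, this becomes the decomposition used in \cite{JM},
\begin{equation}\label{decomp}
K_{a,1}^{-1}=\K_{1,1}^{-1}-C_{\omega_c}+R_{\eps_1,\eps_2}+B^* .
\end{equation}
The last two terms are errors.

\begin{proposition}\label{prop:R}
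Let $N=\max\big(n^{1/3},\sqrt{n\sqrt{\xi_c-\xi}}\,\big)$ and
\[
x=(n(1+\xi)+2a_1-1,\ n(1+\xi)+2a_2),\qquad y=(n(1+\xi)+2b_1,\ n(1+\xi)+2b_2-1),
\]
where $|a_1|,|a_2|,|b_1|,|b_2|\le N$. If $n$ is large enough, depending only on $a$, then
\[
|R_{\eps_1,\eps_2}(x,y)|\lesssim N^{-1}|G(\omega_c)|^{b_1-b_2+a_2-a_1},\qquad |B^*|\lesssim e^{-\kappa n}.
\]
\end{proposition}

The main theorem, \cite[Theorem 3]{JM}, is the following.

\begin{theorem}\label{thm:main}
The formulas \eqref{E1}, \eqref{E2}, \eqref{short} and \eqref{long} below hold uniformly in their stated ranges. Through \eqref{KC} they give uniform asymptotics for $\K_{1,1}^{-1}$ and $C_{\omega_c}$, and through \eqref{decomp} and Proposition \ref{prop:R} they give uniform asymptotics for $K_{a,1}^{-1}$.
\end{theorem}

\section{Asymptotic results}

Propositions \ref{prop:R}--\ref{prop:long} correspond to the propositions with the same numbers in \cite{JM}. For $\theta\in\R$, define real continuous functions $u$ and $F$ by
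\[
G(ie^{-i\theta})=ie^{-u(\theta)+iF(\theta)},\qquad F(0)=0,
\]
and put $c'=c/(1-2c)^{3/2}$. The next lemma, proved in Section \ref{sec:tech}, collects what we need about them.

\begin{lemma}\label{lem:uF}
The functions $u$ and $F'$ are positive, even and $\pi$-periodic, and $F(\pi/2)=\pi/2$. Both $u$ and $F$ extend analytically to the strip where $ie^{-i\theta}\in\mathcal A$. For real $\theta$ and $w=ie^{-i\theta}$,
\begin{gather}
F'+iu'=\frac{w}{\sqrt{w^2+2c}}=(1-2ce^{2i\theta})^{-1/2},\label{deriv}\\
\cosh 2u+\cos 2F=\frac1c,\qquad F'=\frac{c\sinh 2u}{|1-2ce^{2i\theta}|}.\label{curve}
\end{gather}
For $0\le\theta\le\pi/2$ and $0\le\varphi\le\pi/4$,
\begin{equation}\label{quot}
\frac{u(\theta)-u(\varphi)}{\theta^2-\varphi^2}\asymp1,\qquad\frac{F'(\varphi)-F'(\theta)}{\theta^2-\varphi^2}\asymp1 .
\end{equation}
\end{lemma}

By \eqref{deriv}, $F'(0)=(1-2c)^{-1/2}$ and $u'(\theta)=2c'\theta+O(\theta^3)$. Equation \eqref{saddle} reads $2\xi F'(\varphi)=-1$, so \eqref{quot} with $\theta=0$ gives
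\begin{equation}\label{xi}
\xi_c-\xi\asymp\varphi^2 .
\end{equation}

The substitution $w\mapsto1/w$ shows that $E_{k,\ell}$ and $\Ct(k,\ell)$ are symmetric in $k$ and $\ell$. From now on $k+\ell$ is even, $|k|\le|\ell|$ and $\ell\ne0$, and we write
\[
\sigma=\ell+k,\qquad\nu=\ell-k .
\]
For $\alpha\in[0,1]$, define $s\ge t\ge0$ by
\begin{equation}\label{st}
2c\cosh s\cosh t=1,\qquad\tanh t=\alpha\tanh s .
\end{equation}
Thus $T=\tanh^2s$ is the only root in $(0,1)$ of $(1-T)(1-\alpha^2T)=4c^2$. This root is simple, so $s$ is a smooth function of $\alpha^2\in[0,1]$, $t$ is a smooth function of $\alpha$, and $s\asymp1$.

\begin{proposition}\label{prop:E}
Uniformly in $\alpha=|k/\ell|\in[0,1]$,
\begin{equation}\label{E1}
E_{k,\ell}=\frac{(-1)^ke^{-|\ell|s-|k|t}}{2a\sqrt{\pi(|\ell|\sinh2s+|k|\sinh2t)}}\big(1+O(1/|\ell|)\big).
\end{equation}
In particular, for fixed $k$,
\begin{equation}\label{E2}
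E_{k,\ell}=\frac{(-1)^ka^{|\ell|}}{\sqrt{2\pi(1-a^4)|\ell|}}\big(1+O_k(1/|\ell|)\big).
\end{equation}
\end{proposition}

For $\eps>0$, let $\Lambda_\eps$ be the set of real numbers at distance at least $\eps$ from $\pi\Z\setminus\{0\}$. Then
\begin{equation}\label{sine}
|\sin x|\gtrsim_\eps\min(|x|,1),\qquad x\in\Lambda_\eps .
\end{equation}
Quotients such as $\sin(\nu x)/\nu$ are defined at $\nu=0$ by continuity.

\begin{proposition}\label{prop:short}
If $|\ell|\varphi^2\le1$ and $\nu\varphi/\sqrt{1-2c}\in\Lambda_\eps$, then
\begin{equation}\label{short}
\Ct(k,\ell)=\frac{(-1)^k|G(i)|^{\sigma}}{\pi(1-a)^2}\,\frac{\sin(\nu\varphi/\sqrt{1-2c})}{\nu/\sqrt{1-2c}}\big(1+O_\eps(|\ell|\varphi^2)\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:long}
Given $\tilde\alpha\in[-1,1]$ and $\eps>0$, there is a $\delta>0$ with the following property. If $\varphi\le\delta$, $2|\ell|\varphi\ge1$, $|k-\tilde\alpha\ell|<3$ and $\nu F(\varphi)\in\Lambda_\eps$, then
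\begin{equation}\label{long}
E_{k,\ell}-\Ct(k,\ell)=\frac{(-1)^k|G(\omega_c)|^{\sigma}}{\pi(1-a)^2}\,S\,\big(1+O_{\tilde\alpha,\eps}(\varphi^2+1/|\ell|)\big),
\end{equation}
where
\[
S=\begin{cases}
-\int_0^\varphi e^{-c'\sigma(\theta^2-\varphi^2)}\cos(\nu F(\theta))\,d\theta,&\sigma<-2,\\[3pt]
-\sqrt{1-2c}\,\sin(\nu F(\varphi))/\nu,&|\sigma|\le2,\\[3pt]
\int_\varphi^\infty e^{-c'\sigma(\theta^2-\varphi^2)}\cos(\nu F(\theta))\,d\theta,&\sigma>2 .
\end{cases}
\]
\end{proposition}

\section{Discussion}\label{sec:disc}

This section compares the statements above with those of \cite{JM}. It is not used in the proofs.

\subsection{The smooth phase term}
For $\alpha$ in a compact subset of $(0,1]$, the main term of \eqref{E1} appears in \cite{JM} as
\[
\frac{(-1)^k|G(iv)|^{|\ell|}|G(1/(iv))|^{|k|}}{(1+a^2)\sqrt{2\pi|\ell\,\tilde g_\alpha''(iv)|}\;v\sqrt{v^2-2c}\sqrt{v^{-2}-2c}},
\]
where $\tilde g_\alpha(w)=\log G(w)+\alpha\log G(1/w)$ and $iv$ is its critical point with $1\le v<1/\sqrt{2c}$. To compare the two, write $v=\sqrt{2c}\cosh s$ and $1/v=\sqrt{2c}\cosh t$. Then $|G(iv)|=e^{-s}$, $|G(1/(iv))|=e^{-t}$ and $v\partial_v\tilde g_\alpha(iv)=\alpha\coth t-\coth s$. So the critical point is given by \eqref{st}, and there
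\[
v^2|\tilde g_\alpha''(iv)|=\frac{\coth s}{\sinh^2s}+\frac{\alpha\coth t}{\sinh^2t}=\frac{\sinh2s+\alpha\sinh2t}{2\sinh^2s\,\sinh^2t}.
\]
Since $\sqrt{v^2-2c}\sqrt{v^{-2}-2c}=2c\sinh s\sinh t$, the main terms agree.

For fixed $k$, the formula in \cite{JM} has the same factor $(-1)^ka^{|\ell|}|\ell|^{-1/2}$ as \eqref{E2}. Its constant, however, is printed as
\[
\frac{(1-a^2)^4(1+a)}{2\sqrt\pi\,(2a(1+a^2)^9)^{1/4}}\qquad\text{and should be}\qquad\frac1{\sqrt{2\pi(1-a^4)}} .
\]
Its relative error $O(|\ell|^{-3/2})$ must also be replaced by $O(|\ell|^{-1})$. Indeed, by \eqref{sharp} below, the coefficient of $1/|\ell|$ vanishes for at most one value of $|k|$.

\subsection{The integral over the arc}
Let $\gamma\in(1/2,1]$. In \cite{JM}, formula \eqref{short} is stated for $(|\ell|+|k|)\varphi^{2-\gamma}\le1$, with error $O(\varphi^{2\gamma-1})$. In that range $|\ell|\varphi^2\le\varphi^\gamma\le\varphi^{2\gamma-1}$. Formula \eqref{long} is stated for $(|\ell|+|k|)\varphi^{2-\gamma}\ge1$, which implies $2|\ell|\varphi\ge1$, and with error $O(\max(\varphi,|\ell|^{-1/2}))$. Our error is the square of this. So Propositions \ref{prop:short} and \ref{prop:long} contain their counterparts.

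The condition $\varphi\le\delta$ is the standing assumption of \cite{JM}, where the threshold is left unspecified. In \eqref{long} it has to depend on $\tilde\alpha$ and $\eps$. To see this, fix $|\tilde\alpha|<1$ and $\varphi$, put $\lambda=(1+\tilde\alpha)/((1-\tilde\alpha)F'(\varphi))$, and let $\ell\to\infty$. Integration by parts in Lemma \ref{lem:real} and in $S$ shows that, after a common normalisation, the left side and the main term of \eqref{long} are constant multiples of
\[
\lambda u'(\varphi)\cos(\nu F(\varphi))-\sin(\nu F(\varphi))+o(1)\quad\text{and}\quad 2\lambda c'\varphi\cos(\nu F(\varphi))-\sin(\nu F(\varphi))+o(1).
\]
For all but countably many $\varphi$, we have $u'(\varphi)\ne2c'\varphi$ and the numbers $\nu F(\varphi)$ are dense modulo $\pi$. The ratio is then unbounded on $\Lambda_\eps$ if $\eps<\arctan(2\lambda c'\varphi)$. Proposition \ref{prop:compare} below is a version with an additive error that needs no such condition.

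\subsection{The infinite planar graph}
By \cite[Lemma 3.3]{CJ}, $\K_{1,1}^{-1}-C_{\omega_c}$ is the inverse Kasteleyn matrix of a rough Gibbs measure, so Propositions \ref{prop:E}--\ref{prop:long} apply to that measure too. We have $|E_{k,\ell}|\lesssim e^{-\kappa|\ell|}$ by \eqref{E1}, and $|\Ct(k,\ell)|\lesssim\varphi e^{C|\ell|}$ by definition. Hence the covariance \eqref{cov} for this measure decays exponentially up to distances of order $\log(1/\varphi)$. Letting $\varphi\to0$ gives \cite[Theorem 1]{JM}.

\section{Asymptotics of $\K_{1,1}^{-1}$}

Put $m=\sigma/2$, $j=\nu/2$ and
\[
A(\theta)=\frac{1-2c}{|1-2ce^{2i\theta}|},\qquad\mu(p)=\operatorname{arccosh}(1/c-\cos p).
\]
The function $A$ is smooth and even, and $A(0)=1$.

\begin{lemma}\label{lem:real}
We have
\begin{align}
\Ct(k,\ell)&=\frac{(-1)^k}{\pi(1-a)^2}\int_0^\varphi Ae^{-\sigma u}\cos(\nu F)\,d\theta,\label{Creal}\\
E_{k,\ell}&=\frac{(-1)^k}{\pi(1-a)^2}\int_0^{\pi/2}Ae^{-|\sigma|u}\cos(\nu F)\,d\theta=\frac{(-1)^k}{4\pi a}\int_{-\pi}^\pi\frac{e^{-|m|\mu(p)+ijp}}{\sinh\mu(p)}\,dp .\label{Ereal}
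\end{align}
\end{lemma}

\begin{proof}
For $w=ie^{-i\theta}$ we have $G(1/w)=\overline{G(w)}$. Hence $i^{-k-\ell}G(w)^\ell G(1/w)^k=(-1)^ke^{-\sigma u+i\nu F}$, and the product of the two square roots is $|1-2ce^{2i\theta}|$. The integrand is $\pi$-periodic, because $\nu$ is even, and $\theta\mapsto-\theta$ conjugates it. As $(1+a^2)(1-2c)=(1-a)^2$, we get \eqref{Creal}, and also the first equality in \eqref{Ereal} when $k,\ell\ge0$.

The second equality in \eqref{Ereal} is the substitution $p=2F(\theta)$, by \eqref{curve}. Finally, the Fourier coefficients of the Poisson kernel show that the last integral in \eqref{Ereal} equals
\[
\frac1{2\pi}\int_{-\pi}^\pi\int_{-\pi}^\pi\frac{e^{i(mp'+jp)}}{1/c-\cos p-\cos p'}\,dp'\,dp .
\]
This is symmetric in $m$ and $j$ and even in each. So it depends only on $|k|$ and $|\ell|$, and \eqref{Ereal} holds for all signs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
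We may assume $0\le k\le\ell$. Put $\mu_0=s+t$ and $q=s-t$. Then \eqref{st} becomes
\[
\cosh\mu_0+\cosh q=1/c,\qquad m\sinh q=j\sinh\mu_0 .
\]
For $|\Im p|\le q$ we have $\Re(1/c-\cos p)\ge\cosh\mu_0>1$. So in this strip $\mu$ is analytic and $2\pi$-periodic, with positive real part. Shift the last integral in \eqref{Ereal} to the line $p=x+iq$. Since $m\mu_0+jq=\ell s+kt$, we obtain
\[
E_{k,\ell}=\frac{(-1)^ke^{-\ell s-kt}}{4\pi a}\int_{-\pi}^\pi\frac{e^{-m\psi(x)}\,dx}{\sinh\mu(x+iq)},\qquad\psi(x)=\mu(x+iq)-\mu_0-\frac{ijx}{m}.
\]
On this line
\[
\cosh\Re\mu\ge\Re\cosh\mu=\cosh\mu_0+(1-\cos x)\cosh q,
\]
so $\Re\psi(x)\gtrsim x^2$. Differentiating $\cosh\mu=1/c-\cos p$ gives $\psi(0)=\psi'(0)=0$ and
\[
m\psi''(0)\sinh^2\mu_0=m\sinh\mu_0\cosh q+j\sinh q\cosh\mu_0=\tfrac12(\ell\sinh2s+k\sinh2t).
\]
In particular $\psi''(0)\asymp1$. The phase and the amplitude are smooth in $(x,\alpha)\in[-\pi,\pi]\times[0,1]$. Under these conditions Laplace's method \cite[Theorem 7.7.5]{H} gives, uniformly in $\alpha$,
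\[
\int_{-\pi}^\pi\frac{e^{-m\psi(x)}\,dx}{\sinh\mu(x+iq)}=\frac1{\sinh\mu_0}\sqrt{\frac{2\pi}{m\psi''(0)}}\Big(1+\frac{d(\alpha)}m+O(m^{-2})\Big),
\]
with $d$ smooth on $[0,1]$. This proves \eqref{E1}.

Now fix $k$. As $\alpha\to0$ we have $s=s_0+O(\alpha^2)$ and $t=\alpha\tanh s_0+O(\alpha^3)$, where $e^{-s_0}=a$. By \eqref{st}, $ds+\alpha\,dt=0$, so the derivative of $s+\alpha t$ in $\alpha$ is $t$. Thus $s+\alpha t=s_0+\frac12\alpha^2\tanh s_0+O(\alpha^4)$. Since $\sinh2s_0=(1-a^4)/(2a^2)$,
\begin{equation}\label{sharp}
E_{k,\ell}=\frac{(-1)^ka^{\ell}}{\sqrt{2\pi(1-a^4)\ell}}\Big(1+\frac{4d(0)-k^2\tanh s_0}{2\ell}+O_k(\ell^{-2})\Big),
\end{equation}
which contains \eqref{E2}.
\end{proof}

\section{Uniform asymptotics of $C_{\omega_c}$}

Let $g$ be piecewise $C^1$ on an interval $J$, with at most one jump. Write $\|g\|=\|g\|_\infty+\|g\|_1+\|g'\|_1$, with norms taken on $J$. The function $1/F'$ is smooth and periodic, so one integration by parts gives
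\begin{equation}\label{osc}
\Big|\int_Jg\,e^{i\nu F}d\theta\Big|\lesssim\min\big(\|g\|_1,\ \|g\|/|\nu|\big).
\end{equation}
This is the only estimate for oscillatory integrals that we use.

\begin{proof}[Proof of Proposition \ref{prop:short}]
On $[0,\varphi]$, the function $g=Ae^{-\sigma(u-u(0))}-F'/F'(0)$ satisfies $g(0)=0$ and $|g'|\lesssim|\ell|\varphi$, because $A'$, $u'$ and $F''$ are $O(\theta)$ and $|\sigma|\varphi^2\le2$. By \eqref{osc},
\[
\int_0^\varphi Ae^{-\sigma(u-u(0))}\cos(\nu F)\,d\theta=\frac{\sin(\nu F(\varphi))}{\nu F'(0)}+O\big(|\ell|\varphi^2\min(\varphi,1/|\nu|)\big).
\]
Replacing $F(\varphi)$ by $F'(0)\varphi$ costs $O(\varphi^3)$, which is absorbed by the error term. By \eqref{sine}, the new main term has modulus $\gtrsim_\eps\min(\varphi,1/|\nu|)$. Now use \eqref{Creal} and $e^{-u(0)}=|G(i)|$.
\end{proof}

For long distances we treat two cases at once, with the notation
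\[
\begin{array}{l|l|l|l|l}
\text{case}&U&J&\eta&L\\ \hline
\text{inner: }\sigma\varphi^2\le2&\Ct(k,\ell)&[0,\varphi]&\varphi^2&\varphi/(1+|\sigma|\varphi^2)\\
\text{outer: }\sigma>0&E_{k,\ell}-\Ct(k,\ell)&[\varphi,\infty)&\varphi^2+1/\sigma&1/(\sigma\varphi+\sqrt\sigma)
\end{array}
\]
In both cases put
\[
X(\theta)=c'\sigma(\theta^2-\varphi^2),\qquad M=\int_Je^{-X}\cos(\nu F)\,d\theta .
\]
On $J$ the function $X$ is monotone, and
\begin{equation}\label{X1}
X\ge-2c',\qquad\theta^2+\varphi^2\lesssim\eta(1+|X|),\qquad L\le\sqrt\eta\lesssim1 .
\end{equation}
For each fixed $\kappa>0$,
\begin{equation}\label{X2}
\int_Je^{-\kappa X}d\theta\asymp L,\qquad\int_J\theta e^{-\kappa X}d\theta\lesssim\eta,\qquad\int_J|X'|e^{-\kappa X}d\theta\lesssim1 .
\end{equation}
The first relation holds because $|X|\asymp|\sigma|(\varphi|\theta-\varphi|+|\theta-\varphi|^2)$, and the other two follow by direct integration. Since $X$ is bounded below, powers of $1+|X|$ can be absorbed into $e^{-\kappa X}$ by decreasing $\kappa$.

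\begin{proposition}\label{prop:compare}
In both cases, with a constant depending only on $a$,
\[
U=\frac{(-1)^k|G(\omega_c)|^\sigma}{\pi(1-a)^2}\Big(M+O\big(\eta\min(L,1/|\nu|)\big)\Big).
\]
\end{proposition}

\begin{proof}
Let $Y=\sigma(u-u(\varphi))$. Put $f=Ae^{-Y}$ for $\theta\le\pi/2$ and $f=0$ for $\theta>\pi/2$. By Lemma \ref{lem:real}, $U$ is the displayed prefactor times $\int_Jf\cos(\nu F)\,d\theta$. We claim that $g=f-e^{-X}$ satisfies, on $J$,
\begin{equation}\label{gbound}
|g|\lesssim\eta e^{-\kappa X},\qquad|g'|\lesssim(\theta+\eta|X'|)e^{-\kappa X}.
\end{equation}
Given this, \eqref{X2} yields $\|g\|_1\lesssim\eta L$ and $\|g\|\lesssim\eta$, and \eqref{osc} finishes the proof.

For $\theta>\pi/2$ we have $g=-e^{-X}$, and $1\lesssim\eta(1+|X|)$ by \eqref{X1}. So \eqref{gbound} holds there.

Let $\theta\le\pi/2$. From $u'=2c'\theta+O(\theta^3)$ we get $|Y'-X'|\lesssim\theta^2|X'|$. Integrating from $\varphi$ gives $|Y-X|\lesssim(\theta^2+\varphi^2)|X|$. By \eqref{quot}, $Y$ is $X$ times a factor $\asymp1$, so $e^{-Y}\lesssim e^{-\kappa X}$. Therefore
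\[
|g|\le|A-1|e^{-Y}+|Y-X|\,e^{-\min(X,Y)}\lesssim(\theta^2+\varphi^2)(1+|X|)e^{-\kappa X},
\]
and \eqref{X1} gives the first bound in \eqref{gbound}. The second follows from the first, from $|A'|\lesssim\theta$, and from the identity
\[
g'=A'e^{-Y}-(Y'-X')f-X'g .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:long}]
Constants may now depend on $\tilde\alpha$ and $\eps$, but not on $\delta$. We take $\delta$ small, so $|\ell|\ge1/(2\delta)$ is large. If $\tilde\alpha=-1$ then $|\sigma|\le2$, and otherwise $|\sigma|\asymp|\ell|$. If $\tilde\alpha=1$ then $|\nu|\le2$, and otherwise $|\nu|\asymp|\ell|$. Use the inner case when $\sigma\le2$ and the outer case when $\sigma>2$. Then $\eta\lesssim\varphi^2+1/|\ell|\lesssim\delta$. We claim that
\begin{equation}\label{lower}
|M|\gtrsim\min(L,1/|\nu|).
\end{equation}

If $\tilde\alpha=1$, then $\cos(\nu F)=1+O(\theta^2)$. So $M=\int_Je^{-X}d\theta+O(\eta L)\asymp L$ by \eqref{X1} and \eqref{X2}.

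If $\tilde\alpha<1$, put $g=e^{-X}/F'$. Then
\[
|g'|\lesssim(1+|X'|)e^{-X},\qquad|g''|\lesssim(1+|\sigma|+|X'|^2)e^{-X},\qquad|X'|\lesssim|\sigma|\sqrt{\eta(1+|X|)},
\]
so $\|g'\|\lesssim1+|\sigma|\sqrt\eta$ by \eqref{X1} and \eqref{X2}. Integrate by parts and apply \eqref{osc} to $g'$:
\begin{equation}\label{parts}
M=\pm\frac{\sin(\nu F(\varphi))}{\nu F'(\varphi)}-\frac1\nu\int_Jg'\sin(\nu F)\,d\theta=\pm\frac{\sin(\nu F(\varphi))}{\nu F'(\varphi)}+O\Big(\frac{1+|\sigma|\sqrt\eta}{\nu^2}\Big),
\end{equation}
with the plus sign in the inner case. Since $|\nu F(\varphi)|\asymp|\ell|\varphi\gtrsim1$, the first term has modulus $\gtrsim1/|\nu|$ by \eqref{sine}. The error is $O(\sqrt\delta/|\nu|)$. This proves \eqref{lower}.

By \eqref{lower}, the error in Proposition \ref{prop:compare} is $O(\eta|M|)$. For $\sigma>2$ this is \eqref{long}. For $\sigma\le2$ we have $L\gtrsim1/|\ell|$, and hence $|G(\omega_c)|^\sigma|M|\gtrsim1/|\ell|$. On the other hand $|E_{k,\ell}|\lesssim e^{-\kappa|\ell|}$ by \eqref{E1}. So $E_{k,\ell}$ is absorbed by the error term, and \eqref{long} holds with $-M$ in place of $S$. If $\sigma<-2$, then $-M=S$. If $|\sigma|\le2$, then \eqref{parts} and $F'(\varphi)=(1-2c)^{-1/2}+O(\varphi^2)$ give $-M=S(1+O(\varphi^2+1/|\ell|))$.
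\end{proof}

\section{Uniform bound on $R_{\eps_1,\eps_2}$}

Write $w_1=ie^{-i\zeta_1}$ and $w_2=ie^{-i\zeta_2}$ for points of $\mathcal A$, and let $\Phi(\zeta)=\zeta+2\xi F(\zeta)$. By analytic continuation, $G(w)/G(1/w)=-e^{2iF(\zeta)}$ for $w=ie^{-i\zeta}$. In the coordinates of Proposition \ref{prop:R} we therefore have
\begin{equation}\label{ratio}
\left|\frac{H_{x_1+1,x_2}(w_1)}{H_{y_1,y_2+1}(w_2)}\right|=e^{\frac n2\Im(\Phi(\zeta_1)-\Phi(\zeta_2))}\,\frac{|G(1/w_1)|^{a_2}|G(w_2)|^{b_1}}{|G(w_1)|^{a_1}|G(1/w_2)|^{b_2}} .
\end{equation}
For a small constant $\tau>0$ and $\theta\in\R$, put
\[
D(\theta)=\operatorname{dist}(\theta,\pi\Z)-\varphi,\qquad\zeta_\pm(\theta)=\theta\pm i\tau D(\theta).
\]
Let $\gamma_\pm\subset\mathcal A$ be the closed curves
\[
w_\pm(\theta)=ie^{-i\zeta_\pm(\theta)}=ie^{-i\theta}e^{\pm\tau D(\theta)},
\]
oriented counterclockwise. They meet only at $\pm\omega_c$ and $\pm\overline{\omega}_c$. The curve $\gamma_-$ lies outside $\gamma_+$ exactly where $D<0$, that is, along $\Gamma_{\omega_c}$.

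\begin{lemma}\label{lem:contours}
There is a $\tau>0$, depending only on $a$, such that
\begin{gather}
\pm\Im\Phi(\zeta_\pm)\gtrsim D^2(|D|+\varphi),\label{descent}\\
|w_-(\theta_1)-w_+(\theta_2)|\gtrsim\sqrt{|D(\theta_1)D(\theta_2)|}.\label{apart}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{saddle} and \eqref{deriv}, $\Phi'=1-F'/F'(\varphi)$. So \eqref{quot} gives $D\Phi'\ge\kappa D^2(|D|+\varphi)$ on $[0,\pi/2]$, and by symmetry on $\R$. Since $\Phi$ is real on $\R$, the terms of order $0$ and $2$ in its Taylor expansion at $\theta$ are real at $\zeta_\pm(\theta)$. Thus
\[
\pm\Im\Phi(\zeta_\pm)=\tau D\Phi'(\theta)+O(\tau^3|D|^3),
\]
and \eqref{descent} follows once $\tau$ is small.

For \eqref{apart} we may assume $|\theta_1-\theta_2|\le\pi$. Write $D_1=D(\theta_1)$ and $D_2=D(\theta_2)$. Compare arguments and moduli, and use that $D$ is $1$-Lipschitz:
\[
|w_-(\theta_1)-w_+(\theta_2)|\gtrsim|\theta_1-\theta_2|+|D_1+D_2|\ge|D_1-D_2|+|D_1+D_2|\ge\sqrt{|D_1D_2|}.\qedhere
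\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:R}]
Since $N\lesssim\sqrt n$, Theorem \ref{thm:CJ} applies for large $n$. Choose $r$ so that $\gamma_\pm$ lie between $\Gamma_r$ and $\Gamma_{1/r}$. In \eqref{B}, move $w_1$ to $\gamma_-$, and then move $w_2$ to $\gamma_+$ for each fixed $w_1$. The pole $w_2=w_1$ is crossed when $w_1$ lies on one of the two arcs where $D<0$. These arcs deform to $\Gamma_{\omega_c}$, so the residues contribute
\[
\frac{i^{k_1+\ell_1+1-h}}{2\pi i}\int_{\Gamma_{\omega_c}}V(w,w)G(w)^{\ell_1}G(1/w)^{k_1-h}\frac{dw}w=C_{\omega_c}(x,y),
\]
by \eqref{V}, \eqref{KC} and the evenness of $k_1+\ell_1$. Hence $-R_{\eps_1,\eps_2}$ is the integral \eqref{B} taken over $\gamma_-\times\gamma_+$. The estimate below shows that it converges absolutely.

The point $w=w_\pm(\theta)$ is within $O(|D|)$ of one of $\pm\omega_c,\pm\overline\omega_c$. So both $|G(w)|$ and $|G(1/w)|$ are of the form $|G(\omega_c)|e^{O(|D|)}$. Insert this and \eqref{descent} into \eqref{ratio}, and bound the denominator $w_2-w_1$ by \eqref{apart}. The double integral then factorises. As $|D|$ has slope $\pm1$ and takes each value at most eight times on $[0,2\pi)$,
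\[
|R_{\eps_1,\eps_2}|\lesssim|G(\omega_c)|^{b_1-b_2+a_2-a_1}\left(\int_0^\infty e^{-\kappa n\rho^2(\rho+\varphi)+CN\rho}\,\frac{d\rho}{\sqrt\rho}\right)^2 .
\]
By \eqref{xi}, $N\asymp\max(n^{1/3},\sqrt{n\varphi})$. So for $\rho=v/N$ we have $n\rho^2(\rho+\varphi)\gtrsim\min(v^2,v^3)$, and the last integral is $O(N^{-1/2})$. This is the bound on $R_{\eps_1,\eps_2}$.

For $B^*$ we take $r$ close to $1$. On $\Gamma_r\times\Gamma_{1/r}$ the quantity \eqref{ratio} is at most $e^{C(1-r)n+CN}$. The replacements in Theorem \ref{thm:CJ} multiply it by $|G(w_2)|^{n-y_1}$, by $|G(1/w_1)|^{n-x_2}$, or by both. We have $n-y_1,\,n-x_2\gtrsim n$, and $|G|<1$ on $\Gamma_1$. So each of these factors is at most $e^{-\kappa n}$, with $C$ and $\kappa$ independent of $r$ near $1$. Fixing $r$ with $C(1-r)<\kappa/2$ completes the proof.
\end{proof}

\section{A technical lemma}\label{sec:tech}

Only Lemma \ref{lem:uF} remains to complete the proof of Theorem \ref{thm:main}.

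\begin{proof}[Proof of Lemma \ref{lem:uF}]
The definition of $G$ gives
\[
G-\frac1G=\frac{2w}{\sqrt{2c}},\qquad G+\frac1G=-\frac{2\sqrt{w^2+2c}}{\sqrt{2c}} .
\]
By the first identity $|G|\ne1$ off the cut. Since $G(\infty)=0$, we get $|G|<1$, that is, $u>0$. With $w=ie^{-i\theta}$ and $z=u-iF$, the identities read
\[
w=i\sqrt{2c}\cosh z,\qquad\sqrt{w^2+2c}=i\sqrt{2c}\sinh z .
\]
Differentiating the first gives $iz'=\coth z=(1+2c/w^2)^{-1/2}$, with the principal branch. This is \eqref{deriv}. The analytic extension, the symmetries and $F'>0$ follow from it. Also $F'$ has mean $1$, so $F(\pi/2)=\pi/2$. The equations \eqref{curve} follow from
\[
\frac1c=2|\cosh z|^2=\cosh2u+\cos2F,\qquad F'=\Re\coth z=\frac{\sinh2u}{2|\sinh z|^2}.
\]

For $0<\theta<\pi/2$, write $1-2ce^{2i\theta}=\rho e^{-i\beta}$ with $\rho>0$ and $0<\beta<\pi/2$. The triangle with vertices $0$, $1$ and $2ce^{2i\theta}$ has angle $2\theta$ at $0$ and angle $\beta$ at $1$. Its third angle exceeds $\beta$, because $2c<1$. Hence $2\theta+2\beta<\pi$. By \eqref{deriv} and its derivative,
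\[
u'=\rho^{-1/2}\sin(\beta/2)>0,\qquad-F''=2c\rho^{-3/2}\sin(2\theta+3\beta/2)>0 .
\]
Since $\beta\sim4c\theta/(1-2c)$ as $\theta\to0$, the functions $u'/(2\theta)$ and $-F''/(2\theta)$ are continuous on $[0,\pi/2]$ and positive on $[0,\pi/2)$. The quotients in \eqref{quot} are their averages between $\varphi$ and $\theta$ with respect to $d(\theta^2)$. So the quotients are continuous and positive on the compact set $[0,\pi/2]\times[0,\pi/4]$, which proves \eqref{quot}.
\end{proof}

\end{document}
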